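\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\A{{\mathbf A}}
\def\Wh{{\mathcal W}}
\def\Vm{{\mathbb V}}
\def\M{{\mathcal M}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The singular modular forms on quaternionic $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $G$ be the quaternionic form of $E_8$ over $\Q$. Pollack computed the Fourier expansion of the minimal modular form $\theta_{Gan}$ on $G$, which has weight four and level one. We determine all modular forms on $G$ of weight at most $12$ and arbitrary level, together with their Fourier expansions. They occur only in weights $4$ and $8$, they form one irreducible representation of $G(\A_f)$ in each of these weights, and they are exactly the modular forms without rank four Fourier coefficients. The bound $12$ is sharp: we construct nonsingular modular forms of every weight $n \geq 13$, including a distinguished form of weight $13$ for each imaginary quadratic field.\end{abstract}
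\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction} This paper concerns modular forms of small weight on the quaternionic group $G=E_{8,4}$ over $\Q$. The main theorem of Pollack's paper \cite{PolE8} is the Fourier expansion of one of them, the weight four, level one form $\theta_{Gan}$ of \cite{Gan}. We extend that theorem to every modular form of weight at most $12$, with no assumption on its level or on how it was constructed.

We begin by recalling the setting. For an integer $n \geq 1$, let $\Vm_n=Sym^{2n}(V_2)$, viewed as the homogeneous polynomials of degree $2n$ in $x,y$. The maximal compact subgroup $K \subseteq G(\R)$ acts on $\Vm_n$. A \emph{modular form of weight $n$} is an automorphic form $F: G(\Q)\backslash G(\A) \rightarrow \Vm_n$ that satisfies $F(gk)=k^{-1}F(g)$ for $k \in K$ and is killed by the Schmid operator $\mathcal{D}_n$. These forms make up a representation $\M_n$ of $G(\A_f)$.

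Let $J=H_3(\Theta)$ be the exceptional cubic norm structure, $P=HN$ the Heisenberg parabolic, and $N_0$ the center of $N$. Then $N/N_0 \simeq W=\Q \oplus J \oplus J^\vee \oplus \Q$. Each $\omega \in W$ has a rank between $0$ and $4$ and defines a character $\chi_\omega$ of $N(\Q)\backslash N(\A)$. By \cite{PolQDS}, the constant term of $F \in \M_n$ along $N_0$ is
\[F_0=F_{00}+\sum_{0 \neq \omega \geq 0}F_\omega, \qquad F_\omega(g_fg_\infty)=a_\omega(g_f)\Wh_{2\pi\omega}(g_\infty).\]
Here $\omega \geq 0$ means that $\langle \omega, m r_0(i)\rangle \neq 0$ for all $m \in H(\R)$, where $r_0(i)=(1,-i,-1,i)$. On $H(\R)$, with $\nu$ the similitude,
\begin{equation}\label{eqn:W} \Wh_\omega(m)=\nu(m)^n|\nu(m)|\sum_{|v| \leq n}G_v(\langle \omega,mr_0(i)\rangle)\frac{x^{n+v}y^{n-v}}{(n+v)!(n-v)!}, \qquad G_v(\alpha)=\left(\frac{|\alpha|}{\alpha}\right)^vK_v(|\alpha|),\end{equation}
and
\begin{equation}\label{eqn:CT} F_{00}=\nu^n|\nu|\left(\Phi\frac{x^{2n}}{(2n)!}+\beta\frac{x^ny^n}{n!n!}+\Phi'\frac{y^{2n}}{(2n)!}\right).\end{equation}
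In \eqref{eqn:CT}, $\beta$ is constant, $\Phi$ comes from a holomorphic modular form of weight $n$ on the exceptional tube domain, and $\Phi'$ is its antiholomorphic translate. We call $F$ \emph{singular} if $a_\omega=0$ for all $\omega$ of rank four.

\begin{theorem}\label{thm:main} Suppose $n \geq 1$.
\begin{enumerate}
\item The space $\M_n$ is nonzero if and only if $n=4$, $n=8$, or $n \geq 13$.
\item A nonzero $F \in \M_n$ is singular if and only if $n \in \{4,8\}$. In that case the largest rank of a nonzero Fourier coefficient of $F$ is $n/4$.
\item The representations $\M_4$ and $\M_8$ of $G(\A_f)$ are irreducible. Each contains a nonzero form of level one, unique up to scalars.
\end{enumerate}
\end{theorem}

To give the Fourier expansions, let $J_0 \subseteq J$ and $W(\Z) \subseteq W$ be the lattices defined by Coxeter's integral octonions. Write $\Delta(\cdot)$ for the content of a lattice vector. For $\omega \in W(\Z)$ of rank two, let $\Delta_2(\omega)$ be the content of its quadratic covariant in $Lie(H)$, normalized so that $\Delta_2((0,T,0,0))=\Delta(T^\#)$. Kim's singular forms \cite{Kim} of weights $4$ and $8$ are
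\begin{align*} H_4 &=\frac{1}{240}+\sum_{\mathrm{rk}\,T=1}\sigma_3(\Delta(T))q^T,\\
H_8=120H_4^2 &=\frac{1}{480}+\sum_{\mathrm{rk}\,T=1}\sigma_7(\Delta(T))q^T+240\sum_{\mathrm{rk}\,T=2}\;\sum_{c|\Delta(T)}c^7\sigma_3(\Delta(T^\#)/c^2)q^T,\end{align*}
the sums being over $T \geq 0$ in $J_0$. Denote by $\Phi_4,\Phi_8$ the corresponding automorphic forms on $H$.

\begin{theorem}\label{thm:FE} Every modular form of weight $n \leq 12$ is a finite linear combination of $G(\A_f)$-translates of a level one form $\theta_n$, with $n \in \{4,8\}$. For $X \in W(\R)$ and $g \in H(\R)$,
\begin{align*}\theta_{n,0}(Xg) &=|\nu(g)|^{n+1}\left(\frac{n!\,\zeta(n+1)}{2(2\pi)^n}\frac{x^ny^n}{n!n!}+2^{n-1}\left(\Phi_n(g)\frac{x^{2n}}{(2n)!}+\Phi_n'(g)\frac{y^{2n}}{(2n)!}\right)\right)\\ &\quad+\sum_{\omega \in W(\Z),\,0 \neq \omega \geq 0}a_n(\omega)e^{2\pi i\langle \omega,X\rangle}\Wh_{2\pi\omega}(g),\end{align*}
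where
\[a_n(\omega)=\begin{cases}\sigma_n(\Delta(\omega)) & \text{if $\omega$ has rank one},\\ 240\sum_{c|\Delta(\omega)}c^8\sigma_3(\Delta_2(\omega)/c^2) & \text{if $n=8$ and $\omega$ has rank two},\\ 0 & \text{otherwise}.\end{cases}\]
\end{theorem}

Because $G(\A_f)=P(\Q)G(\widehat{\Z})$, this formula also gives the Fourier expansions of the translates of $\theta_n$. One has $\theta_4=12\theta_{Gan}$, and the formula for $\theta_4$ is \cite[Theorem 1.0.1]{PolE8}.

In weight $13$ there is no finite list of generators. In \cite{PolE8}, a modular form is called \emph{distinguished} if its nonzero rank four coefficients lie in a single orbit, and an example is given on $E_6$. We find such forms on $E_8$ itself. Let $q(\omega)$ denote Freudenthal's quartic form.

\begin{theorem}\label{thm:dist} For every imaginary quadratic field $E$ there is a nonsingular $F \in \M_{13}$ such that $\Q(\sqrt{q(\omega)})=E$ whenever $\omega$ has rank four and $a_\omega \neq 0$.\end{theorem}

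Let us say what was known. The archimedean representations of weights $4$ and $8$ are due to Gross and Wallach \cite{GW}. The form $\theta_8$ is a multiple of the next-to-minimal modular form of \cite{PolSO}. Pollack proved, with a local input of Savin, that its Fourier coefficients are rational. Divisor sums like the one in rank two occur for split groups in work of Bossard and Pioline \cite{BP}; see also \cite{GGKPS}. The vanishing of \emph{cusp} forms of weight at most $12$ follows from Pollack's Fourier-Jacobi expansion \cite{PolAC}. There are rigidity and uniqueness theorems for automorphic representations assumed to be minimal \cite{GS,KP}, and for small representations of groups with an abelian unipotent radical \cite{KS}, a class that excludes $E_8$. In Theorem \ref{thm:main} the only hypothesis is the weight. It is the analogue for $E_8$ of the theorems of Resnikoff \cite{Res} and Freitag \cite{Fre} on singular holomorphic forms. We do not determine the structure of $\M_n$ for $n \geq 13$.

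The proofs use two tools. The first is the Fourier-Jacobi coefficient of \cite{Ike,PolAC}, which we apply to non-cuspidal forms and with degenerate index. It determines the singular weights, and the Fourier coefficients at the unramified primes. The second is a lemma, in the spirit of Howe's work \cite{Howe}, that cuts a Fourier expansion down to a $p$-adic neighborhood of one character. It lets us imitate Piatetski-Shapiro's proof of strong multiplicity one \cite{PS}. It also extracts modular forms from Eisenstein series outside the range of convergence, without any analysis of poles.

\subsection{Notation} We follow \cite{PolQDS,PolE8}. Thus
\[Lie(G)=\mathfrak{sl}_3 \oplus \mathfrak{m}(J)^0 \oplus V_3 \otimes J \oplus (V_3 \otimes J)^\vee,\]
where $V_3$ has basis $v_i$ and dual basis $\delta_i$. The element $E_{13}$ spans $Lie(N_0)$, and $(a,b,c,d) \in W$ corresponds to $aE_{12}+v_1 \otimes b+\delta_3 \otimes c+dE_{23}$. The symplectic form is $ad'-(b,c')+(c,b')-da'$, and $\chi_\omega=\psi(\langle \omega,\cdot\rangle)$ with $\psi$ the standard character of $\Q\backslash\A$. For $m \in H$, put $\omega \cdot m=\nu(m)m^{-1}\omega$. Then
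\begin{equation}\label{eqn:equiv} F_\omega(\gamma g)=F_{\omega\cdot\gamma}(g), \qquad \Wh_\omega(mg)=\nu(m)^n|\nu(m)|\Wh_{\omega \cdot m}(g) \qquad (\gamma \in H(\Q),\ m \in H(\R)).\end{equation}

By $\SL_2$ we mean the subgroup generated by $x_+(t)=\exp(tE_{12})$ and $x_-(t)=\exp(tE_{21})$. Its Weyl element is $w$, and $h(t)=\diag(t,t^{-1})$. One has $\nu(h(t))=t$ and $(a,b,c,d)\cdot h(t)=(t^{-1}a,b,tc,t^2d)$. For $Y \in J$, let $u(Y) \in \exp(v_2 \otimes J)$ be the element of $H$ with
\[u(Y)(a,b,c,d)=(a,\;b+aY,\;c+b \times Y+aY^\#,\;d+(c,Y)+(b,Y^\#)+a\det Y).\]
Let $Q$ be the maximal parabolic whose unipotent radical $N_Q$ has graded Lie algebra
\[\mathrm{Span}(v_1,v_2) \otimes J \;\oplus\; \delta_3 \otimes J^\vee \;\oplus\; \mathrm{Span}(E_{13},E_{23}).\]
Its Levi subgroup contains $\SL_2$. The last two summands define an abelian subgroup $N_2$, and the last one defines $N_3$.

Finally, $pr: Lie(G) \rightarrow \Vm_1$ is the $K$-equivariant projection. By \cite[section 3.3]{PolE8},
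\begin{equation}\label{eqn:pr} pr(E_{13})=\tfrac{i}{2}xy, \qquad pr(E_{23})=\tfrac14(x^2+y^2), \qquad pr(E_{12})=\tfrac{i}{4}(x^2-y^2).\end{equation}

\section{Fourier coefficients of modular forms} In this section we state the earlier results on which we rely, and then prove the localization lemma.

\subsection{Review}\label{subsec:review} The Fourier expansion above comes from the following local theorem \cite[Theorem 1.2.1]{PolQDS}. Suppose $f: G(\R) \rightarrow \Vm_n$ is smooth, of moderate growth, $K$-equivariant, left $(N,\chi_\omega)$-equivariant, and killed by $\mathcal{D}_n$. If $0 \neq \omega \geq 0$, then $f$ is a multiple of $\Wh_{2\pi\omega}$. For all other nonzero $\omega$, one has $f=0$. If $\omega=0$, then $f$ has the shape \eqref{eqn:CT}, and a central element $t>0$ of $H(\R)$ acts on its terms by $t^{2n+2}$ or $t^{n+2}$.

For $n=4$ and $n=8$, the level one Heisenberg Eisenstein series $E(g,s;n)$ is regular at $s=n+1$, and its value is a nonzero element of $\M_n$. See \cite[Corollary 4.1.2]{PolE8} and \cite[Theorem 6.0.1]{PolSO}. By \cite[Corollary 3.5.1]{PolE8} and \cite{Kim}, its constant term is proportional to
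\[|\nu|^{n+1}\left(\frac{\zeta(n+1)(1/2)_n}{(2\pi)^n}x^ny^n+2^{-n}(\Phi_nx^{2n}+\Phi_n'y^{2n})\right).\]
We define $\theta_n$ to be the multiple whose constant term is $4^n/(2\cdot(2n)!)$ times this expression. That is the constant term in Theorem \ref{thm:FE}.

\subsection{Orbits and stabilizers} Write $\omega_B=(0,B,0,0)$, and set $\omega_1=\omega_{\diag(1,0,0)}$, $\omega_2=\omega_{\diag(1,1,0)}$.

\begin{lemma}\label{lem:orbits} Over $\Q$ or $\R$, every nonzero $\omega \geq 0$ is $H$-conjugate to $\omega_1$, to $\omega_2$, or to $(0,1,0,-d)$ with $d \geq 0$. Over $\Q_p$ the same holds for every nonzero $\omega$, with $d \in \Q_p$.\end{lemma}
\begin{proof} We use the usual normal form $(0,B,0,-d)$, where $B$ is diagonal, $d=0$ in rank at most three, and $\det B \neq 0$ in rank four. (One first reaches $(1,0,T,*)$ with $T$ diagonal, and then works with $2 \times 2 \times 2$ cubes.) The group $H$ can multiply the entries of $B$ by arbitrary nonzero octonion norms, and contains $-1$. The norms are all the positive elements of $\Q$ or $\R$, and all of $\Q_p^\times$. Finally, $\omega \geq 0$ implies $d+(B,Y^\#) \neq 0$ for all $Y>0$. So $B$ is semidefinite, and $d \geq 0$ if $B \geq 0$.\end{proof}

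Suppose a $\Q$-subgroup $U$ of $\ker \nu \subseteq H$ fixes $\omega$, and $U(\Q)$ is dense in $U(\A_f)$. Then \eqref{eqn:equiv} shows that $F_\omega$ is left $U(\A)$-invariant. This applies when $U$ is unipotent. By strong approximation, it also applies to the full stabilizers of $\omega_1$ and $\omega_2$ in $\ker\nu$. Indeed, these are extensions of the simply connected isotropic groups $E_{6,2}$ and $\Spin(1,10)$ by unipotent groups.

\begin{lemma}\label{lem:rank0} If $F \in \M_n$ and $a_\omega=0$ for all $\omega \neq 0$, then $F=0$.\end{lemma}
\begin{proof} Every nontrivial character of $N_3(\Q)\backslash N_3(\A)$ is $\SL_2(\Q)$-conjugate to one that is trivial on $N_0$. The coefficient of $F$ for the latter is a sum of terms $F_\omega$ with $\omega \neq 0$. So $F$ is left invariant under $N_3(\A)$. This group and $G(\Q)$ generate a dense subgroup of $G(\A)$. Thus $F$ is constant, and $\Vm_n^K=0$.\end{proof}

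\subsection{Localization} Let $S$ be a nonempty finite set of primes. Write $\Q_S=\prod_{p \in S}\Q_p$, and let $\A^S$ be the adeles away from $S$, including the real place. Let $\Omega \subseteq W(\Q_S)$ be a compact open set on which the first coordinate $a(\omega)$ is invertible.

\begin{lemma}\label{lem:loc} Fix a compact open subgroup $U \subseteq G(\Q_S)$. There is an operator $\varphi \mapsto \varphi^\Omega$ on the $U$-invariant automorphic forms, given by a finite linear combination of right translations by $N(\Q_S)$, with the following properties.
\begin{enumerate}
\item On $G(\A^S)$ one has $(\varphi^\Omega)_\omega=\mathbf{1}_\Omega(\omega)\varphi_\omega$ for all $\omega \in W(\Q)$.
\item If $\varphi_\omega$ vanishes on $G(\A^S)$ for all $\omega \in \Omega \cap W(\Q)$, then $\varphi^\Omega=0$.
\end{enumerate}\end{lemma}
\begin{proof} Choose $\kappa \in C_c^\infty(N(\Q_S))$ with $\int \kappa\chi_\omega=\mathbf{1}_\Omega(\omega)$, and set $\varphi'(g)=\int \kappa(v)\varphi(gv)\,dv$. Then $\varphi'_\omega=\mathbf{1}_\Omega(\omega)\varphi_\omega$ on $G(\A^S)$. There is a compact open subgroup $C \subseteq \Q_S$, depending only on $\kappa$ and $U$, such that $x_-(C)$ fixes $\varphi'$.

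Index the characters of $N_3$ by their coordinates $(e,a)$ on $E_{13},E_{23}$. Let $\kappa' \in C_c^\infty(N_3(\Q_S))$ have as Fourier transform the characteristic function of the compact open set $\{(ca,a): c \in C,\ a \in a(\Omega)\}$. Put $\varphi^\Omega(g)=\int \kappa'(v)\varphi'(gv)\,dv$. Then (1) holds.

For rational $c$ and $a$, the $(ca,a)$-coefficient of $\varphi'$ along $N_3$ is
\[\varphi'_{(ca,a)}(g)=\varphi'_{(0,a)}(x_-(c)g)=\sum_{a(\omega)=a}\varphi'_\omega(x_-(c)g).\]
If $c \in C$ and $g \in G(\A^S)$, we may replace $x_-(c)$ by its component $x_-(c)^S$ in $G(\A^S)$. Hence
\[\varphi^\Omega(g)=\sum_{c \in C \cap \Q}\;\sum_{\omega \in \Omega \cap W(\Q)}\varphi_\omega(x_-(c)^Sg) \qquad (g \in G(\A^S)).\]
Since $G(\Q)G(\A^S)$ is dense in $G(\A)$, this proves (2).\end{proof}

\section{Fourier-Jacobi coefficients} In this section we prove part (2) of Theorem \ref{thm:main}. We then show that, at an unramified prime, the top rank Fourier coefficients of a singular form are determined up to a scalar.

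\subsection{Abstract Fourier-Jacobi expansion} Let $F \in \M_n$ and $0 \neq B \in J$. The quadratic form $(B,Y^\#)$ on $J$ has radical $R_B=\{Y: B \times Y=0\}$. The quotient $V_B=J/R_B$ has dimension $10$, $18$, $27$ when $B$ has rank $1$, $2$, $3$. The group $N_Q$ maps onto the Heisenberg group of $\mathrm{Span}(v_1,v_2) \otimes V_B$. Let $\varpi$ be the Weil representation of $N_Q(\A) \rtimes \widetilde{\SL}_2(\A)$ on $\mathcal{S}(V_B(\A))$ in which $N_2$ acts by $\chi_{\omega_B}^{-1}$, and let $\vartheta_\phi$ be the theta function of $\phi \in \mathcal{S}(V_B(\A))$. For fixed $g_f \in G(\A_f)$, the function
\[\mathrm{FJ}(g)=\int_{N_Q(\Q)\backslash N_Q(\A)}F(vgg_f)\vartheta_\phi(vg)\,dv\]
on $\widetilde{\SL}_2(\A)$ is smooth, of moderate growth, and left $\SL_2(\Q)$-invariant. Unfolding $\vartheta_\phi$ gives
\begin{equation}\label{eqn:FJ} \mathrm{FJ}(g)=\sum_{d \in \Q}\int_{V_B(\A)}F_{(0,B,0,-d)}(u(Y)gg_f)(\varpi(g)\phi)(Y)\,dY,\end{equation}
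and the $d$-th term transforms under $x_+(z)$ by $\psi(dz)$. For $B$ of rank three this is the computation of \cite[section 5.1]{PolAC}, which takes place on a compact quotient and does not need cuspidality. For smaller rank there are two more integrations. The one over $v_1 \otimes R_B$ forces the third coordinate of $\omega$ to vanish on $R_B$. The one over $u(R_B)$ has no effect, because this unipotent group fixes $(0,B,0,-d)$.

Suppose $\phi=\phi_\infty \otimes \phi_f$ and $t>0$. We have $u(Y)h(t)=h(t)u(tY)$, and $\varpi(h(t))\phi_\infty(Y)=t^{\dim V_B/2}\phi_\infty(tY)$. So the $d$-th term of $\mathrm{FJ}(h(t))$ is
\begin{equation}\label{eqn:FJt} t^{n+1-\dim V_B/2}\,c(d)\int_{V_B(\R)}\Wh_{2\pi(0,B,0,-t^2d)}(u(Y))\phi_\infty(Y)\,dY,\end{equation}
where $c(d)=\int a_{(0,B,0,-d)}(u(Y)g_f)\phi_f(Y)\,dY$. By concentrating $\phi_f$ near $0$, we can arrange that $c(d)=a_{(0,B,0,-d)}(g_f)$ for all $d$.

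\subsection{Nondegenerate index} We need an archimedean integral, including its boundary case $A=0$.

\begin{lemma}\label{lem:Bessel} Fix $b>0$. There is $C>0$ such that, for all $A \geq 0$,
\[\int_\R\sum_{|v| \leq n}\binom{2n}{n+v}G_v\big(A+b(1-i\xi)^2\big)e^{-b\xi^2}\,d\xi=Ce^{-A}.\]\end{lemma}
\begin{proof} Put $\alpha=A+b(1-i\xi)^2$, which is bounded away from $0$. The Bessel recurrences give
\[\partial_\alpha G_v=-\tfrac12G_{v+1}, \qquad \partial_{\bar\alpha}G_v=-\tfrac12G_{v-1}, \qquad \alpha G_{v+1}-\bar\alpha G_{v-1}=2vG_v.\]
For $M=\sum_v M_v(\xi)t^v \in \C[\xi,t^{\pm1}]$, define the function $[M]=\int\sum_vM_v(\xi)G_v(\alpha)e^{-b\xi^2}d\xi$ of $A$. Set $\sigma=t^{1/2}-t^{-1/2}$ and $\tau=t^{1/2}+t^{-1/2}$. We must compute $[\tau^{2n}]$. Differentiation in $A$ gives
\begin{equation}\label{eqn:dA} [\sigma^2M]=-2(1+\partial_A)[M], \qquad [\tau^2M]=2(1-\partial_A)[M].\end{equation}
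Integration by parts in $\xi$, and the third recurrence, give respectively
\[[\partial_\xi M+ib\sigma(\tau-i\xi\sigma)M]=0, \qquad [(A\sigma\tau+b(\tau-i\xi\sigma)(\sigma-i\xi\tau))M]=[2t\partial_tM].\]
With $M=\tau(\sigma-i\xi\tau)$, the first identity says $b[\sigma\tau(\tau-i\xi\sigma)(\sigma-i\xi\tau)]=[\tau^2]$. With $M=\sigma\tau$, the second then says $A[\sigma^2\tau^2]+[\tau^2]=[\sigma^2+\tau^2]$. Thus $f=[\sigma^2]$ satisfies $2A(f-f')=f$, so it is a multiple of $A^{-1/2}e^A$. As $f$ is bounded, $f=0$. Now \eqref{eqn:dA} gives $[1]=C_0e^{-A}$ and $[\tau^{2n}]=4^n[1]$. Finally, $C_0>0$ because $K_0>0$.\end{proof}

For cusp forms, the next proposition is \cite[Theorem 1.2(1)]{PolAC}.

\begin{proposition}\label{prop:half} For $F \in \M_n$ and $g_f \in G(\A_f)$, the series $f(z)=\sum_{d \geq 0}a_{(0,1,0,-d)}(g_f)e^{2\pi idz}$ is a holomorphic elliptic modular form of weight $n-25/2$.\end{proposition}
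\begin{proof} Take $B=1$. Write $Y=-\xi\cdot 1+Y_0$ with $\tr Y_0=0$, and put $\rho=(Y_0,Y_0)/2$. Then $(1,Y^\#)=3\xi^2-\rho$, so the Gaussian $\phi_\infty(Y)=e^{-2\pi(3\xi^2+\rho)}$ is an eigenvector of $\widetilde{\SO}(2)$. By \eqref{eqn:pr}, $Lie(\SO(2))$ acts on $\Vm_n$ through $x^2-y^2$. Hence evaluation at $x=y=1$ is an $\SO(2)$-eigenfunctional. Applying it to $\mathrm{FJ}$ gives a scalar function $\Xi$ on $\widetilde{\SL}_2(\R)$ of a single $\widetilde{\SO}(2)$-weight. It has moderate growth and is invariant under an arithmetic subgroup.

One has
\[\langle 2\pi(0,1,0,-d),u(Y)r_0(i)\rangle=2\pi\big(d-(1,(Y-i)^\#)\big)=2\pi(d+\rho)+6\pi(1-i\xi)^2.\]
We apply Lemma \ref{lem:Bessel} with $b=6\pi$ to \eqref{eqn:FJt}, and then integrate over $Y_0$. The result is
\[\Xi(x_+(z)h(t))=C't^{n-25/2}f(z+it^2)\]
for $z \in \R$, with $C' \neq 0$. Because $f$ is holomorphic, the weight of $\Xi$ must be $n-25/2$ unless $f=0$. So $f$ is modular of this weight. Moderate growth gives holomorphy at the cusps.\end{proof}

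\begin{corollary}\label{cor:rank2} If $n \leq 12$, or if $F$ is singular, then $a_\omega=0$ for all $\omega$ of rank three or four.\end{corollary}
\begin{proof} In the first case $f$ has negative weight. In the second it is a constant of nonzero weight. So $f=0$ for every $g_f$, and we apply Lemma \ref{lem:orbits}.\end{proof}

\subsection{Degenerate index} For the rest of this section, $F \neq 0$ is singular, and $r$ is the largest rank of an $\omega$ with $a_\omega \neq 0$. By Lemma \ref{lem:rank0} and Corollary \ref{cor:rank2}, $r$ is $1$ or $2$.

\begin{proposition}\label{prop:const} One has $n=4r$. If $B \geq 0$ has rank $r$, then for all $g_f \in G(\A_f)$ and $\phi_p \in \mathcal{S}(V_B(\Q_p))$, the integral
\begin{equation}\label{eqn:inv} \int_{V_B(\Q_p)}a_{\omega_B}(u(Y)gg_f)(\varpi(g)\phi_p)(Y)\,dY\end{equation}
is independent of $g \in \SL_2(\Q_p)$.\end{proposition}
\begin{proof} As $\dim V_B=8r+2$ is even, $\mathrm{FJ}$ is a function on $\SL_2(\A)$. For $d \neq 0$, the element $(0,B,0,-d)$ has rank $r+1$. So only $d=0$ contributes to \eqref{eqn:FJ}. Thus $\mathrm{FJ}$ is left invariant under $x_+(\A)$ and $\SL_2(\Q)$, and is therefore constant.

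Take $\phi_\infty>0$. The $x^ny^n$-component of the real integral in \eqref{eqn:FJt} is then positive. By Lemma \ref{lem:orbits}, we can arrange that $c(0) \neq 0$. Constancy in $t$ gives $n+1=4r+1$. Constancy on $\SL_2(\Q_p)$, with $\phi$ concentrated near $0$ at the other finite places, gives the second claim.\end{proof}

Corollary \ref{cor:rank2} and Proposition \ref{prop:const} prove Theorem \ref{thm:main}(2). They also show that $\M_n=0$ for $n \leq 12$ other than $4$ and $8$.

\subsection{The unramified places} The space $V_B(\Q_p)$ in \eqref{eqn:inv} is split, so $\varpi(h(t))\phi_p(Y)=|t|^{n+1}\phi_p(tY)$, and $\varpi(w)$ is the Fourier transform. Taking $g=h(t)$ gives
\[a_{\omega_r}(h(t)g_f)=|t|^{n+1}a_{\omega_r}(g_f).\]
The stabilizer of $\omega_r$ in $H$ is generated by the $h(t)$ and by the stabilizer in $\ker\nu$. The adelic points of the latter leave $a_{\omega_r}$ invariant. Therefore
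\[\mathcal{A}_F(\omega_r \cdot m)=|\nu(m)|^{-n-1}a_{\omega_r}(m)\]
is a well-defined, locally constant function on the orbit $\omega_r \cdot H(\A_f)$. By \eqref{eqn:equiv}, for rational $\omega \geq 0$ of rank $r$,
\begin{equation}\label{eqn:AF} a_\omega(vm)=\chi_\omega(v)|\nu(m)|^{n+1}\mathcal{A}_F(\omega \cdot m) \qquad (v \in N(\A_f),\ m \in H(\A_f)).\end{equation}

\begin{proposition}\label{prop:sph} There is a function $\mathcal{A}_p$ on $\omega_r \cdot H(\Q_p)$, depending only on $r$ and $p$, such that
\[\mathcal{A}_F(\omega_p,\omega^p)=\mathcal{A}_p(\omega_p)\,\mathcal{A}_F(\omega_r,\omega^p)\]
whenever $F$ is $G(\Z_p)$-invariant. Here $\omega_p$ and $\omega^p$ are the components at $p$ and away from $p$.\end{proposition}
\begin{proof} Fix $\omega^p$ and write $\mathcal{A}=\mathcal{A}_F(\cdot,\omega^p)$. This function is $H(\Z_p)$-invariant and supported in $W(\Z_p)$. By the reduction theory of \cite{Kru}, the $H(\Z_p)$-orbits of rank $r$ in $W(\Z_p)$ are represented by the $\omega_B$ with $B=\diag(p^i,0,0)$, $i \geq 0$, if $r=1$, and with $B=\diag(p^i,p^j,0)$, $0 \leq i \leq j$, if $r=2$. The invariants of these orbits are $\Delta=p^i$ and, if $r=2$, $\Delta_2=p^{i+j}$.

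Apply \eqref{eqn:inv} to such a $B$, with $g=w$ and $\phi_p$ concentrated near $0$. Take $g_f \in H(\A_f)$ trivial at $p$ and carrying $\omega_B$ to $\omega^p$ elsewhere. We obtain
\begin{equation}\label{eqn:rec} \mathcal{A}(\omega_B)=\vol(L)\sum_{Y \in L^\vee/L}\mathcal{A}(u(Y)\omega_B).\end{equation}
Here $L$ is the image of $J_0 \otimes \Z_p$ in $V_B(\Q_p)$. Its self-dual volume is $p^{-5i}$ if $r=1$ and $p^{-5i-4j}$ if $r=2$. Thus $\vol(L) \neq 1$ unless $\omega_B=\omega_r$.

The invariants of $u(Y)\omega_B=(0,B,B \times Y,(B,Y^\#))$ divide those of $\omega_B$. We claim that they are equal only if $Y \in L$. For $r=1$, this holds because $p^i \mid B \times Y$ means $Y \in L$. For $r=2$, the quadratic covariant of $\omega_B$ is $\pm p^{i+j}X$, where $X$ is the root vector $\delta_2 \otimes e_{33}$. Equality of $\Delta_2$ forces $[v_2 \otimes Y,X]$ to be integral. Bracketing with $X$ kills the upper $2 \times 2$ block of $J$, and sends the $17$ root vectors of the third row to $16$ distinct root vectors and a coroot. So the third row of $Y$ is integral. Equality of $\Delta$ forces $p^i$ to divide the $(3,3)$ entry $p^iY_{22}+p^jY_{11}$ of $B \times Y$. The third row and $Y_{22}+p^{j-i}Y_{11}$ are integral coordinates on $L$, so the claim follows.

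By induction on the product of the invariants, \eqref{eqn:rec} expresses $\mathcal{A}(\omega_B)$ as a multiple of $\mathcal{A}(\omega_r)$. The multiple does not depend on $F$ or $\omega^p$.\end{proof}

\section{The singular modular forms} In this section we prove Theorem \ref{thm:main}(3) and Theorem \ref{thm:FE}.

\subsection{Square integrability}

\begin{lemma}\label{lem:L2} If $n \leq 13$, every $F \in \M_n$ is square integrable.\end{lemma}
\begin{proof} Fix a minimal parabolic inside $P \cap Q$. Let $P'=M'N'$ be a standard maximal parabolic, and $\mu$ its fundamental coweight. By Langlands' criterion \cite[I.4.11]{MW}, it suffices to show that the exponents of $\mu(t)$, $t>0$, on the constant term along $N'$ are smaller than that of $\delta_{P'}^{1/2}$. For $P'=P$, they are $2n+2$ and $n+2$, both less than $29$.

Suppose $P' \neq P$, so that $\mu$ commutes with $\SL_2$. Expand $F_0$ along $N$, and expand $\Phi,\Phi'$ along $u(J)$. The constant term along $N'$ is the sum of the terms whose characters are trivial on the intersection with $N'$. Those characters are fixed by $\mu$. By \eqref{eqn:equiv}, $\mu$ acts on the surviving $F_\omega$ through $\nu^{n+1}$, as it does on the $\beta$-term. On the surviving terms coming from $\Phi$ and $\Phi'$, it acts through $\nu\lambda^n$, where $\lambda$ is the weight of $E_{23}$. This is again $\nu^{n+1}$, because $\nu/\lambda$ is the root of $\SL_2$. For the three choices of $P'$, the pair $(\nu(\mu(t)),\delta_{P'}^{1/2}(\mu(t)))$ is $(t^3,t^{57})$, $(t^4,t^{84})$, or $(t^2,t^{46})$. The inequalities hold because $n+1<19$.\end{proof}

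\subsection{Irreducibility} Let $n=4r$ with $r \in \{1,2\}$.

\begin{proposition}\label{prop:meet} Any two nonzero $G(\A_f)$-submodules of $\M_n$ have nonzero intersection.\end{proposition}
\begin{proof} Let $\omega_0$ be an $H(\Z)$-translate of $\omega_r$ with $a(\omega_0) \neq 0$. Every nonzero element of $\M_n$ has $a_{\omega_0} \neq 0$, by Theorem \ref{thm:main}(2) and Lemma \ref{lem:orbits}. After translating and scaling, the two submodules contain forms $F$ and $F'$ with $\mathcal{A}_F(\omega_0)=\mathcal{A}_{F'}(\omega_0)=1$. Choose $S$ so that both are $G(\Z_p)$-invariant for $p \notin S$.

Take a small compact open neighborhood $\Omega$ of $\omega_0$ in $W(\Q_S)$. It contains no rational element of rank less than $r$. The orbit map from $H(\Q_S)$ to the rank $r$ locus is open. So, for $\Omega$ small enough, Proposition \ref{prop:sph} gives
\[\mathcal{A}_F(\omega)=\prod_{p \notin S}\mathcal{A}_p(\omega_p)=\mathcal{A}_{F'}(\omega)\]
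for all $\omega \in \omega_r\cdot H(\A_f)$ with $\omega_S \in \Omega$. By \eqref{eqn:AF} and the Iwasawa decomposition, $F_\omega=F'_\omega$ on $G(\A^S)$ for every rational $\omega \geq 0$ of rank $r$ in $\Omega$. For the other rational $\omega \in \Omega$, both sides vanish. Lemma \ref{lem:loc}(2) gives $F^\Omega=(F')^\Omega$. This form lies in both submodules, and it is nonzero by Lemma \ref{lem:loc}(1).\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)] Let $\Pi \subseteq \M_n$ be generated by a nonzero form. By Harish-Chandra's finiteness theorem, $\Pi$ is admissible. By Lemma \ref{lem:L2}, $\M_n$ has an invariant inner product, so $\M_n=\Pi \oplus \Pi^\perp$. Proposition \ref{prop:meet} forces $\Pi^\perp=0$. Hence $\M_n$ is irreducible, and its $G(\widehat{\Z})$-invariants have dimension at most one. They contain $\theta_n$.\end{proof}

\subsection{Proof of Theorem \ref{thm:FE}} It remains to compute the numbers $a_n(\omega)$. We read them off from the constant term.

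\begin{lemma}\label{lem:mean} Suppose $F$ has level one and weight $n$ divisible by $4$. Let $\sum_Ta_\Phi(T)q^T$ be the holomorphic form attached to $\Phi$ in \eqref{eqn:CT}. For nonzero $T \geq 0$ in $J_0$,
\[\frac{1}{\Delta(T)}\sum_{d \bmod \Delta(T)}a_{(0,0,T,d)}(1)=2^{1-n}a_\Phi(T).\]\end{lemma}
\begin{proof} The constant term of $F$ along $N_2$ is $F_{00}+\sum_{(c,d) \neq 0}F_{(0,0,c,d)}$. Expand it along the abelian group $N_Q/N_2=v_1 \otimes J \oplus v_2 \otimes J$, and call the coefficients $F^{T_1,T_2}$.

Only the $F_{(0,0,T,d)}$ contribute to $F^{T,0}$. The element $u(Y)$ shifts $d$ by $(T,Y)$, and $(T,J_0)=\Delta(T)\Z$. So, with $\bar{a}$ the left-hand side of the lemma,
\[F^{T,0}(1)=\bar{a}\int_\R\Wh_{2\pi(0,0,T,z)}(1)\,dz.\]
The coefficient of $x^ny^n/(n!n!)$ here is $\bar{a}\int_\R K_0(2\pi|z+i\tr T|)\,dz=\frac12\bar{a}e^{-2\pi\tr T}$.

Only $F_{00}$ contributes to $F^{0,\pm T}$, since the $F_{(0,0,0,d)}$ are $u(J)$-invariant. For the sign carried by $\Phi$, we get $F^{0,\pm T}(1)=a_\Phi(T)e^{-2\pi\tr T}x^{2n}/(2n)!$. For one choice of $k \in \{w,w^{-1}\} \subseteq G(\Z) \cap K$, we have $F^{T,0}(1)=k^{-1}F^{0,\pm T}(1)$. Now $k$ exchanges $E_{13}$ and $E_{23}$ up to sign, so $k(xy)=\pm\frac{i}{2}(x^2+y^2)$ by \eqref{eqn:pr}. Write $k^{-1}x^2=(ax+by)^2$. The invariant pairing on $\Vm_1$ has $(x^2,y^2)=1$ and $(xy,xy)=-\frac12$, and so $2ab=\pm i$. The coefficient of $x^ny^n/(n!n!)$ in $k^{-1}x^{2n}/(2n)!$ is therefore $(ab)^n=2^{-n}$. Comparing coefficients proves the lemma.\end{proof}

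Take $F=\theta_n$, so that $2^{1-n}a_\Phi(T)$ is the $T$-th coefficient of $H_n$. By Theorem \ref{thm:main}(2), $a_n(\omega)=0$ in rank greater than $n/4$. In rank one, $a_n(\omega)$ depends only on $\Delta(\omega)$, since $H(\Z)$ is transitive on the primitive rank one vectors. In rank two, it depends only on $\Delta(\omega)$ and $\Delta_2(\omega)$, since $\mathcal{A}_F$ is $H(\widehat{\Z})$-invariant.

The element $(0,0,T,d)$ has $\Delta=\gcd(\Delta(T),d)$ and, in rank two, $\Delta_2=\Delta(T^\#)$. So the identities of Lemma \ref{lem:mean} determine $a_n$ by induction on $\Delta$. The formulas of Theorem \ref{thm:FE} satisfy these identities. Indeed, a divisor $c$ of $\Delta(T)$ divides a proportion $1/c$ of the residues $d$, so averaging replaces $c^n$ by $c^{n-1}$. This proves Theorem \ref{thm:FE}.\qed

\begin{remark} The recursion \eqref{eqn:rec} gives an independent check. For $B=\diag(1,p,0)$, the group $L^\vee/L$ has $(p^4-1)(p^3+1)$ nonzero isotropic elements, and $\vol(L)=p^{-4}$. Hence $\mathcal{A}_p(\omega_B)=1+p^3$, in agreement with Theorem \ref{thm:FE}.\end{remark}

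\section{Modular forms of weight at least thirteen} In this section we finish the proof of Theorem \ref{thm:main}(1) and prove Theorem \ref{thm:dist}. We first study the local factors of the rank four Fourier coefficients of a Heisenberg Eisenstein series, and then apply Lemma \ref{lem:loc}.

\subsection{The Jacquet integral} Let $\eta$ be a Dirichlet character and $v$ a place of $\Q$. Realize $I_v(s)=Ind_P^G(\eta_v(\nu)|\nu|^s)$ on the smooth functions $\Psi$ on the orbit $G(\Q_v)E_{13}$ with $\Psi(tX)=\eta_v(t)^{-1}|t|^{-s}\Psi(X)$. For $Re(s)>29$, set
\[T(\Psi)(\omega)=\int_{N(\Q_v)}\Psi(g^{-1}E_{31})\chi_\omega(g)^{-1}\,dg.\]
This is the Fourier transform of the function $\Psi_0(X)=\int\Psi(\exp(-X-zE_{13})E_{31})\,dz$ on $W(\Q_v)$. The argument of $\Psi$ here has $E_{31}$-coordinate $1$, and $E_{13}$-coordinate of the form $c(X)-z^2$. So $\Psi_0$ is bounded for $Re(s)>1/2$. In that region $T(\Psi)$ is a distribution on $W(\Q_v)$, holomorphic in $s$ for flat sections. For $g \in N$ and $m \in H$,
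\begin{equation}\label{eqn:T} T(g\Psi)(\omega)=\chi_\omega(g)T(\Psi)(\omega), \qquad T(m\Psi)(\omega)=\eta_v(\nu(m))^{-1}|\nu(m)|^{29-s}T(\Psi)(\omega \cdot m).\end{equation}

The $H$-orbits of rank four are open. It follows that $T(\Psi)$ is a smooth function on them, whose values are continuous in $\Psi$ and holomorphic in $s$. For $v$ finite this is immediate from \eqref{eqn:T}. For $v=\infty$, the derivatives of $T(\Psi)$ along $Lie(H)$ are again Fourier transforms of bounded functions. They therefore have uniformly bounded order, and Sobolev's lemma applies. (Compare \cite{Wal}.)

\subsection{The archimedean place} Suppose $\eta(-1)=(-1)^n$, and put $\Psi_n(X)=pr(X)^n\|X\|^{-s-n}$. This is the $\Vm_n$-valued section of \cite{PolE8}, up to a scalar. At $s=n+1$ it is killed by $\mathcal{D}_n$; see \cite[section 11]{PolQDS}.

\begin{proposition}\label{prop:arch} Suppose $n \geq 13$, $s=n+1$, and $\omega$ has rank four. Then $g \mapsto T(g\Psi_n)(\omega)$ is a nonzero multiple of $\Wh_{2\pi\omega}$ if $\omega \geq 0$, and is zero otherwise.\end{proposition}
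\begin{proof} Let $V \subseteq I_\infty(s)$ be the closed subrepresentation generated by the components of $\Psi_n$. By subsection \ref{subsec:review}, only the nonvanishing is in question. The $\omega \geq 0$ of rank four form a single $H(\R)$-orbit, so it suffices to show that $T(V)$ is not supported on $q=0$.

The value $(\Psi_n)_0(0)$ is a nonzero multiple of $x^ny^n\int(1+z^2)^{-s}dz$, so $T(V) \neq 0$. Let $r$ be the largest rank of a point in the support of $T(V)$, and suppose $r \leq 3$. On the open set of elements of rank at least $r$, the distributions $T(\Psi)$, $\Psi \in V$, are supported on the submanifold $\mathcal{Y}$ of elements of rank $r$. Let $j$ be their maximal transversal order. Their transversal symbols of order $j$ are distributional sections of an $H(\R)$-equivariant bundle on $\mathcal{Y}$. The $H(\R)$-orbits are open in $\mathcal{Y}$, so these sections are smooth, by the Sobolev argument above. Evaluating at a suitable $\omega \in \mathcal{Y}$ gives a nonzero continuous $(N,\chi_\omega)$-equivariant map from $V$ to a twist of the $j$-th symmetric power of the normal space.

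After conjugation, $\chi_\omega$ is supported on $r$ of four mutually orthogonal roots in $W$. Let $\mu$ be the sum of the other $4-r$ coroots. Then $\mu$ fixes $\omega$, and $\nu(\mu(t))=t^{4-r}$. Its weights on $W$ and on the normal space are as follows, with multiplicities in brackets.
\[\begin{array}{c|c|c|c} r & W & \text{normal space} & \text{sum } e_r\\ \hline
3 & 2,\ 1\,[27],\ 0\,[27],\ -1 & 2 & 2\\
2 & 2\,[12],\ 1\,[32],\ 0\,[12] & 2\,[11] & 22\\
1 & 3,\ 2\,[27],\ 1\,[27],\ 0 & 3,\ 2\,[27] & 57\\
0 & 2\,[56] & 2\,[56] & 112\end{array}\]
The transversal delta function scales by $t^{-e_r}$, and its derivatives scale by lower powers. By \eqref{eqn:T}, we obtain a nonzero continuous $(N,\chi_\omega)$-equivariant functional $\ell$ on $V$ with
\[\ell(\mu(t)\Psi)=t^e\ell(\Psi) \quad (t>0), \qquad e \leq (4-r)(29-s)-e_r.\]
The function $g \mapsto \ell(g\Psi_n)$ is nonzero and satisfies the hypotheses of subsection \ref{subsec:review}. If $r>0$, it is a multiple of $\Wh_{2\pi\omega}$, so $e=(4-r)s$. This gives $s \leq 27/2$, $9$, $5$ for $r=3$, $2$, $1$. If $r=0$, then $e$ is $4s$ or $2s+2$, while $e \leq 4-4s$. Each case contradicts $s \geq 14$.\end{proof}

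\subsection{The spherical finite places} Let $p$ be odd, with $\eta_p$ unramified, and let $\Psi_p$ be the normalized spherical vector. For $\omega$ of rank four, denote by $\eta_\omega$ the quadratic character attached to $q(\omega)$. Set
\[b_p(s)=L_p(s,\eta)L_p(s-5,\eta)L_p(s-9,\eta)L_p(2s-28,\eta^2), \qquad T_p^*(\omega,g,s)=\frac{b_p(s)\,T(g\Psi_p)(\omega)}{L_p(s-14,\eta\eta_\omega)}.\]
The twisted Jacquet module $I_p(s)_{N,\chi_\omega}$ is one-dimensional. Indeed, by \cite[section 3.1]{PolE8}, $\chi_\omega$ is nontrivial on the stabilizer in $N$ of each point of $P\backslash G$ outside the open cell.

\begin{proposition}\label{prop:unr} If $\omega=(0,1,0,d)$ with $\mathrm{ord}_p(d) \in \{0,1\}$, then $T_p^*(\omega,1,s)=1$. For every $\omega$ of rank four and every $g$, the function $T_p^*(\omega,g,s)$ is holomorphic on $Re(s) \geq 14$.\end{proposition}
\begin{proof} We absorb $\eta_p$ into $s$, so that $\Psi_p(X)=\|X\|^{-s}$. For $Re(s)$ large, put
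\[f(g)=\int_{N_2(\Q_p)}\|(vg)^{-1}E_{31}\|^{-s}\chi_\omega(v)^{-1}\,dv.\]
This function is left invariant under $u(J)$ and $x_-(\Q_p)$, and $f(h(t)g)=|t|^{-s}f(g)$. The form $(1,Y^\#)$ on $J_0 \otimes \Z_p$ is unimodular: it is the sum of $13$ hyperbolic planes and $-z^2$. Commuting with the integral $u(Y)$ therefore shows that $f(\exp(v_1 \otimes X))=0$ unless $X$ is integral.

We integrate $f\chi_\omega^{-1}$ over $N_2\backslash N$, with coordinates $(t,X) \in \Q_p \oplus J(\Q_p)$. The region $|t| \leq 1$ contributes $f(1)$. For $|t|>1$, put $X=tY$ and use the representative $u(Y)x_+(t)u(-Y)$. We have $x_+(t)=x_-(t^{-1})h(t)k$, where $k \in \SL_2(\Z_p)$ and $kv_2=v_1$. So $f$ takes the value $|t|^{-s}f(1)$ on this representative if $Y$ is integral, and $0$ otherwise. Hence
\[\frac{T(\Psi_p)(\omega)}{f(1)}=1+\int_{|t|>1}|t|^{27-s}\int_{J_0 \otimes \Z_p}\psi\big(t((1,Y^\#)+d)\big)\,dY\,dt=1+\sum_{k \geq 1}p^{k(14-s)}(m_k-m_{k-1}),\]
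where $m_k$ is the number of square roots of $d$ modulo $p^k$. The right-hand side is $L_p(s-14,\eta_\omega)/\zeta_p(2s-28)$.

To compute $f(1)$, integrate first over the root group of $E_{23}$ and then over $\exp(\delta_3 \otimes J^\vee)$. The resulting function is an intertwining integral followed by a Jacquet integral on the $E_7$ centralizing $\SL_2$. So it is left invariant under the unipotent group generated by $E_{23}$, $v_2 \otimes J$, $E_{21}$, $\delta_1 \otimes J^\vee$ and $E_{31}$. Commuting $\exp(zE_{13})$ with an integral $\exp(\delta_1 \otimes c)$ produces the factor $\psi(\pm z\tr c)$. Thus only $z \in \Z_p$ contributes to the last integration, and
\[f(1)=\frac{\zeta_p(s-1)}{\zeta_p(s)}\int_{J(\Q_p)}\|(1,c,c^\#,\det c)\|^{1-s}\psi(\tr c)\,dc.\]
This integral is the Siegel series of $E_7$ at a unimodular element. By \cite{Bai,Kar}, it equals $(\zeta_p(s-1)\zeta_p(s-5)\zeta_p(s-9))^{-1}$. The first claim follows.

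For the second claim, Lemma \ref{lem:orbits} and \eqref{eqn:T} reduce us to the same $\omega$. Holomorphy is clear for $Re(s)>14$. For generic $s$, the standard intertwining operator $I_p(s) \rightarrow I_p(29-s)$ is nonzero on $\Psi_p$. Uniqueness of the functional and the first claim then give $T_p^*(\omega,g,s)=T_p^*(\omega,g,29-s)$. This covers $Re(s)=14$.\end{proof}

\subsection{Proofs of Theorem \ref{thm:main}(1) and Theorem \ref{thm:dist}} Let $n \geq 13$. Write $E=\Q(\sqrt{-d})$ with $d$ a positive integer, and set $\omega_0=(0,1,0,-d)$, so that $q(\omega_0)=-4d$. If $n=13$, take $\eta=\eta_{\omega_0}$. If $n \geq 14$, take any $\eta$ with $\eta(-1)=(-1)^n$ and $\eta^2 \neq 1$. Let $S$ consist of the primes dividing $2d$ or the conductor of $\eta$. For $p \in S$, choose a flat section $\Psi_p$ with $T(\Psi_p)(\omega_0) \neq 0$ at $s=n+1$; one with small support in the open cell will do.

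Let $\mathcal{E}(g,s)$ be the Eisenstein series of $\Psi_n \otimes \bigotimes_p\Psi_p$. For $\omega$ of rank four, only the open cell contributes to $\mathcal{E}_\omega$. So for $g \in G(\A^S)$,
\begin{equation}\label{eqn:Euler} \mathcal{E}_\omega(g,s)=T(g_\infty\Psi_n)(\omega)\prod_{p \in S}T(\Psi_p)(\omega)\prod_{p \notin S}T_p^*(\omega,g_p,s)\cdot\frac{L^S(s-14,\eta\eta_\omega)}{b^S(s)},\end{equation}
where $b^S=\prod_{p \notin S}b_p$ and almost all the $T_p^*$ are $1$.

Choose $\gamma \in H(\Z)$ with $a(\omega_0 \cdot \gamma) \neq 0$. Replace $\omega_0$ by $\omega_0\cdot\gamma$, and $\Psi_p$ by $\gamma^{-1}\Psi_p$ for $p \in S$. Let $\Omega$ be a neighborhood of $\omega_0$ as in Lemma \ref{lem:loc}, so small that $q(\omega)/q(\omega_0)$ is a square in $\Q_S^\times$ for all $\omega \in \Omega$.

We claim that the last factor of \eqref{eqn:Euler} is holomorphic at $s=n+1$ for every rational $\omega \in \Omega$, and is nonzero there for $\omega=\omega_0$. If $n \geq 14$, this holds because $\eta\eta_\omega \neq 1$, $s-14 \geq 1$, and $b^S$ converges absolutely. If $n=13$, then $b^S(s)$ vanishes to order exactly $|S|$ at $s=14$, through its factor $\zeta^S(2s-28)$. The character $\eta\eta_\omega$ is trivial at each $p \in S$. So the numerator vanishes to order at least $|S|$, with equality if $\eta_\omega=\eta$. This proves the claim.

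Let $\varphi$ be the constant coefficient of the Laurent expansion of $\mathcal{E}$ at $s=n+1$. It is a $K$-equivariant automorphic form. For $\omega \in \Omega$ and $g \in G(\A^S)$, the coefficient $\varphi_\omega(g)$ is the value of \eqref{eqn:Euler} at $s=n+1$. By Propositions \ref{prop:arch} and \ref{prop:unr}, this value is killed by $\mathcal{D}_n$, and it is not identically zero when $\omega=\omega_0$. Set $F=\varphi^\Omega$. Lemma \ref{lem:loc} gives $\mathcal{D}_nF=(\mathcal{D}_n\varphi)^\Omega=0$ and $F_{\omega_0} \neq 0$. So $F$ is a nonsingular element of $\M_n$. This completes the proof of Theorem \ref{thm:main}.

Finally, suppose $n=13$. If $\omega \in \Omega$ and $\eta_\omega \neq \eta$, then $\varphi_\omega=0$ on $G(\A^S)$. Indeed, the archimedean factor vanishes unless $\omega \geq 0$. In that case $\eta\eta_\omega$ is even and nontrivial, so $L(0,\eta\eta_\omega)=0$. If instead $\eta_\omega=\eta$, then $T_p^*(\omega,g,14)$ is a nonzero multiple of $T(g\Psi_p)(\omega)$ for all $p \notin S$. By Lemma \ref{lem:loc}(2), any element of the Hecke algebra of $G(\Q_p)$ that kills $\Psi_p$ therefore kills $F$. So the $G(\Q_p)$-module generated by $F$ is a quotient of the submodule $V_p \subseteq I_p(14)$ generated by $\Psi_p$.

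Now let $\omega$ be any rational element of rank four with $\eta_\omega \neq \eta$. Choose $p \notin S$ at which $\eta\eta_\omega$ is nontrivial. At $s=14$ the function $b_p$ has a pole, while $L_p(s-14,\eta\eta_\omega)$ and $T_p^*$ are finite. Hence the functional $T(\cdot)(\omega)$ vanishes on $V_p$. This functional spans the dual of $I_p(14)_{N,\chi_\omega}$, and the twisted Jacquet functor is exact, so $(V_p)_{N,\chi_\omega}=0$. Therefore $F_\omega=0$ on all of $G(\A)$. This proves Theorem \ref{thm:dist}.\qed

\end{document}
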